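\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfD}{\mathsf{D}}
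\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
\newcommand{\sigmaAC}{\sigma_{\mathrm{ac}}}
\newcommand{\sigmaSC}{\sigma_{\mathrm{sc}}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodically modulated Sturm--Liouville operators]{Sturm--Liouville operators with periodically modulated parameters: sharp regularity and the critical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
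\subjclass[2020]{Primary 34B24, 34L05; Secondary 34L20, 34E10}
\keywords{Sturm--Liouville operators; spectral density; Christoffel--Darboux kernels; Tur\'an determinants; spectral phase transition}

\begin{document}

\begin{abstract}
We study Sturm--Liouville operators with periodically modulated parameters. When the monodromy matrix at zero is elliptic, we determine exactly which linear difference conditions on the coefficients, together with the Carleman condition, force the spectral density to be continuous and positive on the real line. One integrable difference of any order is enough, and nothing more is asked of the weight. We find the scaling limit of the Christoffel--Darboux kernels and confirm a conjecture of \'Swiderski and Trojan on Tur\'an determinants. We also treat both critical cases, which describes the spectral phase transition for a family of unbounded oscillating potentials.
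\end{abstract}

\maketitle

\section{Introduction}
Let $p,q,w$ be real functions on $[0,\infty)$ such that $p,w>0$ almost everywhere and $1/p,q,w$ are locally integrable. Such \emph{Sturm--Liouville parameters} give rise to the expression
\[
\tau u=\frac1w\big(-(pu')'+qu\big).
\]
For a unit vector $\eta\in\sS^1\subset\RR^2$, let $H_\eta$ be the maximal operator of $\tau$ in $L^2(w)$ restricted by the condition $\eta_2u(0)=\eta_1pu'(0)$. Let $\sfs_\eta(\cdot;z)$ solve $\tau u=zu$ with $(u(0),pu'(0))^t=\eta$. The operator $H_\eta$ is self-adjoint exactly in the \emph{limit point case}, that is, when for some (and then every) $z$ there is a solution outside $L^2(w)$. Its \emph{spectral measure} $\mu_\eta$ then makes $u\mapsto\int u\,\sfs_\eta w$ a unitary map onto $L^2(\mu_\eta)$. We use \cite[Chapter 9]{Teschl} for Weyl theory and \cite{BES} for Floquet theory. We are interested in $\mu_\eta$, in the \emph{Christoffel--Darboux kernel}
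\[
K_L(z_1,z_2;\eta)=\int_0^L\sfs_\eta(t;z_1)\overline{\sfs_\eta(t;z_2)}\,w(t)\ud t,
\]
and, for a fixed $\omega>0$, in the \emph{Tur\'an determinant}
\[
\scrD(t,\eta;\lambda)=\sfs_\eta(t+\omega;\lambda)\,\sfs_\eta'(t;\lambda)-\sfs_\eta(t;\lambda)\,\sfs_\eta'(t+\omega;\lambda).
\]

Let $(\fp,\fq,\fw)$ be $\omega$-periodic Sturm--Liouville parameters, and let $p$ and $\fp$ be locally absolutely continuous and everywhere positive. We set
\[
f=(f^p,f^q,f^w)=\Big(\frac{p'}p-\frac{\fp'}\fp,\ \frac qp-\frac\fq\fp,\ \frac wp\Big),
\qquad f_n(t)=f(n\omega+t),\quad t\in[0,\omega].
\]
We call $(p,q,w)$ \emph{$\omega$-periodically modulated} if $f_n\to0$ in $L^1([0,\omega];\RR^3)$. \'Swiderski and Trojan \cite{ST} introduced this class as a counterpart of the Jacobi matrices of Janas and Naboko \cite{JN}. They also require $p\to\infty$, which we shall not need.

Take real solutions $\phi,\chi$ of $-(\fp u')'+\fq u=0$ with $\fp(\phi\chi'-\phi'\chi)=1$. The \emph{monodromy matrix} $\fM\in\SL(2,\RR)$ is defined by $(\phi,\chi)(t+\omega)=(\phi,\chi)(t)\,\fM$. For a suitable choice of $\phi$ and $\chi$, fixed from now on, one of the following holds with $\varsigma,\iota\in\{-1,1\}$:
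\begin{enumerate}
\item[(I)] $\fM=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ and $\sin\theta\ne0$;
\item[(IIa)] $\fM=\varsigma\Id$;
\item[(IIb)] $\fM=\varsigma\left(\begin{smallmatrix}1&\iota\\0&1\end{smallmatrix}\right)$;
\item[(III)] $|\tr\fM|>2$.
\end{enumerate}
Case III leads to empty essential spectrum under the assumptions of \cite[Theorem E]{ST}. The \emph{critical} Cases IIa and IIb are postponed in \cite{ST} to a sequel.

The main result of \cite{ST}, Theorem A there, concerns Case I. Write $Sf(t)=f(t+\omega)$. The theorem assumes that $(S-1)f\in L^1(0,\infty)$ and that the \emph{Carleman condition}
\begin{equation}\label{eq:carleman}
\int_0^\infty\frac{w(t)}{p(t)}\ud t=\infty
\end{equation}
holds. It has three further hypotheses on the weight: $\sum_nf_n^w(t)=\infty$ for almost every $t$; $w(t+(n+1)\omega)/w(t+n\omega)\to1$ for almost every $t$; and the normalized restrictions of $w/p$ to consecutive periods converge in $L^1$ to the normalized $\fw/\fp$. The conclusion is that $K_L(\lambda,\lambda;\eta)/\int_0^Lw/p$ converges locally uniformly, and that $\mu_\eta$ has a continuous positive density, inversely proportional to the limit.

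Our first theorem removes the three hypotheses on the weight and relaxes the regularity. For a non-zero real polynomial $Q$, let $\GG_Q$ be the closed subgroup of the unit circle generated by the zeros of $Q$ of modulus one. In Case I the function $\fh=\frac12\fp(\phi^2+\chi^2)$ is positive, continuous and $\omega$-periodic, and we set
\begin{equation}\label{eq:theta}
\Theta_L=\int_0^L\fh(t)\frac{w(t)}{p(t)}\ud t.
\end{equation}

\begin{maintheorem}\label{thm:A}
Let $(p,q,w)$ be $\omega$-periodically modulated parameters in Case I. Suppose that
\begin{equation}\label{eq:Q}
Q(S)f\in L^1(0,\infty)
\end{equation}
for a non-zero real polynomial $Q$ with $e^{2i\theta}\notin\GG_Q$. Then $\tau$ is in the limit point case if and only if \eqref{eq:carleman} holds. In that case $\mu_\eta$ is absolutely continuous on $\RR$ with a continuous positive density $\mu_\eta'$, and
\begin{align}
\label{eq:sine}
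\lim_{L\to\infty}\frac1{\Theta_L}K_L\Big(\lambda+\frac{\xi_1}{\Theta_L},\lambda+\frac{\xi_2}{\Theta_L};\eta\Big)
&=\frac1{\pi\mu_\eta'(\lambda)}\cdot\frac{\sin(\xi_1-\bar\xi_2)}{\xi_1-\bar\xi_2},\\
\label{eq:turan}
\lim_{t\to\infty}p(t)\scrD(t,\eta;\lambda)&=\frac{\sin\theta}{\pi\mu_\eta'(\lambda)},
\end{align}
locally uniformly with respect to $\lambda\in\RR$, $\eta\in\sS^1$ and $\xi_1,\xi_2\in\CC$.
\end{maintheorem}

The polynomial $Q(z)=(z-1)^r$ is allowed for every $r\ge1$, and $r=1$ is the regularity assumed in \cite{ST}. By \eqref{eq:sine}, the quotient $K_L(\lambda,\lambda;\eta)/\int_0^Lw/p$ converges if and only if $\Theta_L/\int_0^Lw/p$ does. This is so under the hypotheses of \cite{ST} (Remark \ref{rem:ST}), but not in general (Example \ref{ex:1}). Formula \eqref{eq:turan} gives the relation between Tur\'an determinants and $\mu_\eta$ conjectured before \cite[Theorem C]{ST}.

Since $\int_0^LQ(S)f^w=Q(1)\int_0^Lf^w+O(1)$, the conditions \eqref{eq:carleman} and \eqref{eq:Q} are compatible only if $Q(1)=0$. The next theorem shows that no further such polynomial can be admitted. It also shows that integrability cannot be replaced by any non-summable monotone rate of decay.

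\begin{maintheorem}\label{thm:B}
Fix periodic parameters in Case I. In each of the following situations there are $\omega$-periodically modulated parameters satisfying \eqref{eq:carleman}, $p\to\infty$, and the stated properties.
\begin{enumerate}
\item[(a)] Let $Q$ be a non-zero real polynomial with $Q(1)=0$ and $e^{2i\theta}\in\GG_Q$. Then \eqref{eq:Q} holds, $\tau$ is in the limit point case, and $\sigmaAC(H_\eta)=\emptyset$ for every $\eta$.
\item[(b)] Let $\eta\in\sS^1$, and let $h_n\downarrow0$ with $\sum_nh_n=\infty$. Then $\|((S-1)^rf)_n\|_{L^1}=O(h_n)$ for every $r\ge0$, and $0$ is an eigenvalue of $H_\eta$.
\end{enumerate}
\end{maintheorem}

Let us turn to the critical cases. Here \eqref{eq:carleman} and $(S-1)f\in L^1$ do not guarantee any essential spectrum (Example \ref{ex:3}), so the regularity has to be measured against a scale. Given a bounded positive sequence $(\eps_n)$ with $\sum_n\eps_n=\infty$, we put
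\[
\Delta x_n=x_{n+1}-x_n,\qquad Dx_n=\eps_n^{-1}\Delta x_n.
\]
A sequence $(x_n)$ in a Banach space belongs to $\calV_r$ if it has a limit, denoted by $x_\infty$, and $\sum_n\eps_n\|D^rx_n\|<\infty$. Thus $\calV_1$ consists of the sequences of bounded variation. In the critical cases we call the parameters \emph{tempered of order $r\ge1$} if $\eps_n\to0$, the sequences $(\eps_n)$ and $(f_n/\eps_n)$ belong to $\calV_r$, and in Case IIb so do
\[
\mathsf a_n=\frac1{\eps_n^2}\int_0^\omega f_n^w\phi^2\fp\ud t,\qquad
\mathsf b_n=\frac1{\eps_n^2}\int_0^\omega\big(f_n^q\phi^2-f_n^p\phi\phi'\big)\fp\ud t,\qquad
\mathsf c_n=\frac1{\eps_{n+1}}-\frac1{\eps_n}.
\]
The limits determine a real polynomial $\fd$, given by \eqref{eq:da} and \eqref{eq:db}. Unless it is constant, it is quadratic with real zeros and positive leading coefficient in Case IIa, and linear in Case IIb. We set $\Lambda_-=\{\lambda\in\RR:\fd(\lambda)>0\}$ and
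\[
\rho_L=\int_0^L\varpi(t)\ud t,\qquad
\varpi=\begin{cases}
w/p&\text{in Cases I and IIa},\\
(\eps_n^{-1}\phi^2+\eps_n)\,w/p\ \text{ on }[n\omega,(n+1)\omega)&\text{in Case IIb}.
\end{cases}
\]

\begin{maintheorem}\label{thm:C}
Let $(p,q,w)$ be $\omega$-periodically modulated parameters in Case IIa or IIb, tempered of some order, with $\fd\not\equiv0$. If $\Lambda_-=\emptyset$, then no self-adjoint realization of $\tau$ has essential spectrum.

If $\Lambda_-\ne\emptyset$, then $\tau$ is in the limit point case if and only if $\rho_L\to\infty$. In that case
\[
\sigmaEss(H_\eta)=\sigmaAC(H_\eta)=\cl(\Lambda_-),\qquad\sigmaSC(H_\eta)=\emptyset,
\]
and $\mu_\eta$ is absolutely continuous on $\Lambda_-$ with a continuous positive density. Moreover, \eqref{eq:sine} holds locally uniformly for $\lambda\in\Lambda_-$, with $\Theta_L=\Theta_L(\lambda)$ independent of $\eta$ and comparable to $\rho_L$. If $\fd$ is not constant, then $\rho_L\to\infty$, and one can take
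\begin{equation}\label{eq:thetaII}
\Theta_L(\lambda)=\frac{|\fd'(\lambda)|}{2\sqrt{\fd(\lambda)}}\sum_{n\omega\le L}\eps_n.
\end{equation}
\end{maintheorem}

We do not treat $\fd\equiv0$, nor, apart from Theorem \ref{thm:closed}, the behavior of $\mu_\eta$ at the zeros of $\fd$.

The motivating examples in \cite{ST} are the Schr\"odinger operators $-\frac{d^2}{dx^2}+V$ on $[0,\infty)$ with
\begin{equation}\label{eq:V}
V(x)=(1+x)^a\fq\big((1+x)^b-1\big),\quad a>0,\ b=1+\tfrac a2,
\qquad\text{or}\qquad V(x)=e^{2x}\fq(e^x-1).
\end{equation}
For the second potential we put $a=\infty$ and $b=1$. The relevant periodic parameters are $(b^2,\fq,1)$, and Cases I and III are covered by \cite{ST}. For $\fq=\sin$, a transition at $a_{\mathrm{crit}}\approx0.968$ was found there numerically, and the spectrum at this exponent was left open.

\begin{maintheorem}\label{thm:D}
Let $V$ be given by \eqref{eq:V}, and impose any self-adjoint boundary condition at $0$.
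\begin{enumerate}
\item[(a)] In Case IIa the limit point case occurs if and only if $a\le2$. The spectral measure then has a continuous positive density on $\RR$.
\item[(b)] In Case IIb the limit point case always occurs. We have $\sigmaEss=\sigmaAC=\lambda_*+\iota[0,\infty)$, and inside this half-line the spectral measure has a continuous positive density. Here $\lambda_*=0$ if $a<\infty$, and $\lambda_*=\frac14\big(\iota\omega^2/\int_0^\omega\phi^2-1\big)$ if $a=\infty$.
\item[(c)] For $\fq=\sin$ and $\omega=2\pi$, exactly one exponent $a_{\mathrm{crit}}\in(0,\infty)$ is critical, and for it $\sigmaEss=\sigmaAC=(-\infty,0]$.
\end{enumerate}
\end{maintheorem}

Apart from \cite{ST}, the closest results concern Jacobi matrices. Variation of higher order was introduced by Stolz \cite{Stolz}, and was used in the analogue of Case I in \cite{Slow,CD1}. Conditions related to \eqref{eq:Q}, for coefficients with $\ell^s$ decay, were studied by Luki\'c \cite{Lukic}. The analogues of Cases IIa and IIb were treated in \cite{CD2,Jordan1,Jordan2,Zeros} under bounded variation, that is, for $r=1$. Our tempered parameters are modeled on those of \cite{Jordan2}. For Jacobi matrices the role of $w/p$ is played by the reciprocals of the off-diagonal entries, so the difficulty caused by a freely varying weight does not arise.

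We handle the three cases by one argument. The transfer matrices act as isometries of the hyperbolic plane, a viewpoint used for instance in \cite{FHS}. We construct an approximate orbit with summable errors by an iteration that takes the place of Stolz's repeated diagonalization. A true orbit stays close to it, and it gives the density by an argument of Carmona's type \cite{Carmona}. An interpolation inequality then shows that the weight cannot resonate with the solutions, which is why it needs no separate hypothesis.

Section \ref{sec:2} puts the transfer matrices in a common form, and Section \ref{sec:3} is about the classes $\calV_r$. Solutions, the density and the kernels are studied in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}, the last of which ends with the proof of Theorem \ref{thm:A}. Theorems \ref{thm:C}, \ref{thm:B} and \ref{thm:D} are proved in Sections \ref{sec:7}, \ref{sec:8} and \ref{sec:9}, respectively.

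All limits and all constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ are locally uniform in the spectral parameter.

\section{Transfer matrices}\label{sec:2}
In Sections \ref{sec:2}--\ref{sec:7} the parameters are $\omega$-periodically modulated, Case III is excluded, and in Case IIb they are tempered. In Case I we put $\eps_n=1$, $\varsigma=1$ and $\Lambda_-=\RR$, and \emph{tempered of order $r$} means $(S-1)^rf\in L^1(0,\infty)$.

\subsection{Reduction to a recurrence}
Let $\br=(\phi,\chi)$, a row vector, and let
\[
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\fF=\begin{pmatrix}\phi&\chi\\\fp\phi'&\fp\chi'\end{pmatrix},\qquad
\fN=-E\br^t\br=\begin{pmatrix}-\phi\chi&-\chi^2\\\phi^2&\phi\chi\end{pmatrix}.
\]
For $g\in L^1([0,\omega];\CC^3)$ let $U(\cdot;g,z)$ be the $\SL(2,\CC)$-valued solution of
\begin{equation}\label{eq:U}
U'=\fp\Big((g^q-zg^w)\fN-\tfrac12g^p\fN'\Big)U,\qquad U(0)=\Id.
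\end{equation}
Iteration gives $U(\omega;g,z)=\Id+\sum_{k\ge1}U_k(g,z)$. Here $U_k$ is a polynomial in $(g,z)$, homogeneous of degree $k$ in $g$, with $\|U_k\|\le(C(1+|z|)\|g\|)^k/k!$.

If $\tau u=zu$, then $\by=\sqrt{p/\fp}\,(u,\fp u')^t$ satisfies
\[
\by'=\begin{pmatrix}f^p/2&1/\fp\\\fq+\fp(f^q-zf^w)&-f^p/2\end{pmatrix}\by.
\]
Let $Z_n=\diag(\eps_n^{-1/2},\eps_n^{1/2})$ in Case IIb and $Z_n=\Id$ otherwise, and set $\bu_n=Z_n^{-1}\fF(0)^{-1}\by(n\omega)$. This vector is the image of $(u,pu')^t(n\omega)$ under a matrix in $\SL(2,\RR)$ that does not depend on $z$. We have
\[
\fF^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}\fF=\fN,\qquad
\fF^{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\fF=-\fp\fN',\qquad
\fF(\omega)=\fF(0)\fM.
\]
Hence variation of parameters gives
\begin{gather}
\label{eq:y}\by(n\omega+t)=\fF(t)U(t;f_n,z)Z_n\bu_n,\qquad t\in[0,\omega],\\
\label{eq:X}\bu_{n+1}=X_n(z)\bu_n,\qquad X_n(z)=Z_{n+1}^{-1}\fM\,U(\omega;f_n,z)Z_n.
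\end{gather}
We write $T_n=X_{n-1}\cdots X_0$.

For $\lambda\in\RR$ put $\br_n(t)=\br(t)U(t;f_n,\lambda)Z_n$ and
\[
\Gamma_n(\lambda)=\int_0^\omega\br_n^t\br_n\,\fp f_n^w\ud t.
\]
By \eqref{eq:y}, any two solutions $u,\tilde u$ at $\lambda$ satisfy
\begin{equation}\label{eq:gram}
\int_{n\omega}^{(n+1)\omega}u\tilde u\,w\ud t=\bu_n^t\Gamma_n\tilde\bu_n.
\end{equation}
Differentiating \eqref{eq:U} in $z$ and using $B^{-1}E=EB^t$ for $B\in\SL(2,\CC)$, we get
\begin{equation}\label{eq:dX}
X_n^{-1}\partial_\lambda X_n=E\Gamma_n.
\end{equation}
The matrices $Z_n^{-1}U(t;f_n,\lambda)Z_n$ have determinant one and are bounded; in Case IIb this follows from $\|f_n\|=O(\eps_n)$. So $|\br_n|\asymp|\br Z_n|$. As $|\br|\asymp1$ on $[0,\omega]$, we obtain
\begin{equation}\label{eq:comp}
|\br_n(t)|^2\fp(t)f_n^w(t)\asymp\varpi(n\omega+t),\qquad
\|\Gamma_n\|\asymp\rho_{(n+1)\omega}-\rho_{n\omega}=O(1).
\end{equation}

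\subsection{Tempered parameters}
Let $g_n=f_n/\eps_n$. We set $x_n=(\eps_n,g_n)$ in Cases I and IIa, and $x_n=(\eps_n,g_n,\mathsf a_n,\mathsf b_n,\mathsf c_n)$ in Case IIb. For parameters tempered of order $r$ we have $(x_n)\in\calV_r$. Let $\mathcal Y$ be the complexification of the Banach space containing this sequence.

\begin{proposition}\label{prop:R}
For tempered parameters there is a matrix function $R(x,z)$, holomorphic for $x\in\mathcal Y$ near $x_\infty$ and $z\in\CC$, such that for large $n$
\begin{equation}\label{eq:R}
\varsigma X_n(z)=\Id+\eps_nR(x_n,z).
\end{equation}
The real matrix $R_\infty(\lambda)=R(x_\infty,\lambda)$ has non-real eigenvalues for $\lambda\in\Lambda_-$. In the critical cases $\tr R_\infty=0$ and $\det R_\infty=\fd$.
\end{proposition}
\begin{proof}
In Case I take $R=\fM U(\omega;g,z)-\Id$, so that $R_\infty=\fM-\Id$.

In Case IIa take $R=W$, where $W=\sum_{k\ge1}\eps^{k-1}U_k(g,z)$. Then $R_\infty=U_1(g_\infty,\cdot)$ is traceless, and we define
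\begin{equation}\label{eq:da}
\fd(\lambda)=\det R_\infty(\lambda)=\det\int_0^\omega\Big((\lambda g_\infty^w-g_\infty^q)\,\br^t\br+\tfrac12g_\infty^p\,(\br^t\br)'\Big)\fp\ud t.
\end{equation}
If $g^w_\infty=0$, this is a constant. Otherwise the coefficient of $\lambda$ in this symmetric matrix is positive definite, so $\fd$ is quadratic with real zeros and positive leading coefficient.

In Case IIb we have $\eps_n/\eps_{n+1}=1+\eps_n\mathsf c_n$ and $[U_1(f_n,z)]_{21}=\eps_n^2(\mathsf b_n-z\mathsf a_n)$. Thus $\varsigma X_n(z)$ is the value at $(\eps,g,\mathsf a,\mathsf b,\mathsf c)=x_n$ of
\[
\begin{pmatrix}(1+\eps\mathsf c)^{-1/2}&0\\0&(1+\eps\mathsf c)^{1/2}\end{pmatrix}
\begin{pmatrix}1&\iota\eps\\0&1\end{pmatrix}
\left(\Id+\eps\begin{pmatrix}W_{11}&\eps W_{12}\\
\mathsf b-z\mathsf a+\sum_{k\ge2}\eps^{k-2}[U_k(g,z)]_{21}&W_{22}\end{pmatrix}\right).
\]
This product is holomorphic for small $\eps$ and equals $\Id$ for $\eps=0$, which gives \eqref{eq:R}. Since $g_\infty^w\ge0$ and $\int g_n^w\phi^2\fp=\eps_n\mathsf a_n\to0$, we have $g^w_\infty=0$. Hence $\beta_1=[U_1(g_\infty,z)]_{11}$ and $\beta_2=[U_2(g_\infty,z)]_{21}$ do not depend on $z$. We obtain, and define,
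\begin{equation}\label{eq:db}
\begin{gathered}
R_\infty(\lambda)=\begin{pmatrix}\beta_1-\mathsf c_\infty/2&\iota\\
\mathsf b_\infty+\beta_2-\lambda\mathsf a_\infty&\mathsf c_\infty/2-\beta_1\end{pmatrix},\\
\fd(\lambda)=\det R_\infty(\lambda)=\iota(\mathsf a_\infty\lambda-\mathsf b_\infty-\beta_2)-(\beta_1-\mathsf c_\infty/2)^2.
\end{gathered}
\end{equation}
In both critical cases the eigenvalues of $R_\infty$ on $\Lambda_-$ are $\pm i\sqrt{\fd}$.
\end{proof}

\section{Variation of higher order}\label{sec:3}
\subsection{Interpolation}
The following lemma is a discrete form of the Gagliardo--Nirenberg inequalities. The covering argument follows the idea of \cite{Nirenberg}.

\begin{lemma}\label{lem:interp}
Let $(y_n)$ be a bounded sequence in a normed space with $\sum_n\eps_n\|D^ry_n\|<\infty$.
\begin{enumerate}
\item[(a)] There are $h_n>0$ with $h_n\to0$ and $\sum_n\eps_nh_n^r<\infty$, such that $\|D^jy_n\|\le h_n^j$ and $\|D^jy_{n+1}\|\le h_n^j$ for $1\le j<r$.
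\item[(b)] For each $\delta>0$ there is $C$ such that $\sum_{n<N}\|\Delta y_n\|\le\delta\sum_{n<N}\eps_n\|y_n\|+C$ for all $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are trivial for $r=1$, so let $r\ge2$. The \emph{length} of a block of integers $[k,l]$ is $\ell=\sum_{k\le n<l}\eps_n$. For $0\le j<r$ put
\[
M_{-1}=\frac1\ell\sum_{k\le n<l}\eps_n\|y_n\|,\qquad
M_j=\ell^j\max_{k\le n\le l}\|D^jy_n\|,\qquad
M_r=\ell^{r-1}\sum_{k\le n<l}\eps_n\|D^ry_n\|.
\]
We claim that for all sufficiently long blocks
\begin{equation}\label{eq:local}
M_j\le C(M_{-1}+M_r),\qquad0\le j<r,
\end{equation}
where $C$ depends only on $r$.

Let $0<t\le1$ and $t\ell\ge\sup_n\eps_n$. Every $n\in[k,l]$ lies in a sub-block of length between $t\ell$ and $2t\ell$. Compare $D^jy_n$ with the $\eps$-weighted mean of $D^jy$ over this sub-block, which telescopes if $j\ge1$. This gives
\[
M_j\le\tfrac2tM_{j-1}+2tM_{j+1}\quad(0\le j\le r-2),\qquad M_{r-1}\le2M_{r-2}+M_r,
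\]
where we took $t=1$ in the last inequality. It follows by induction on $j\le r-2$ that for every $\delta>0$ we have $M_j\le C_\delta M_{-1}+\delta M_{j+1}$ on long blocks. Indeed, inserting this bound for $j-1$ with $\delta=t/4$ yields $M_j\le CM_{-1}+4tM_{j+1}$. The choice $j=r-2$, $\delta=1/4$ gives \eqref{eq:local} for $j=r-1$, and hence for all $j$.

(a) Let $d_n=\eps_n\|D^ry_n\|+2^{-n}$ and $n_0=0$. Let $n_{k+1}>n_k$ be the least integer such that the length $\ell_k$ of $[n_k,n_{k+1}]$ satisfies $\ell_k^{r-1}\sum_{n_k\le n<n_{k+1}}d_n\ge1$. Then $\sum_k\ell_k^{1-r}<\infty$, and so $\ell_k\to\infty$. For large $k$ the block $[n_k,n_{k+1}-1]$ has length at least $\ell_k/2$, and $M_r<1$ on it. By \eqref{eq:local} there is $C$ such that $h_n'=C/\ell_k$, for $n_k\le n<n_{k+1}$, satisfies $\|D^jy_n\|\le(h_n')^j$ for $1\le j<r$. Take $h_n=\max(h_n',h_{n+1}')$. Then
\[
\sum_n\eps_nh_n^r\le C^r\sum_k\big(\ell_k+\sup_n\eps_n\big)\ell_k^{-r}<\infty.
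\]

(b) Divide the integers into consecutive blocks with lengths in $[\ell,2\ell]$, where $\ell$ is large. On each of them, \eqref{eq:local} with $j=1$ gives
\[
\sum\|\Delta y_n\|\le C\Big(\ell^{-1}\sum\eps_n\|y_n\|+\ell^{r-1}\sum\eps_n\|D^ry_n\|\Big).
\]
Choose $\ell\ge C/\delta$ and add over the blocks meeting $[0,N)$. The terms with $n\ge N$ contribute $O(1)$.
\end{proof}

\subsection{Symbols}
Let the parameters be tempered of order $r$, and fix $\lambda_0\in\RR$. We consider functions $\Phi(z,y_0,\dots,y_k)$ holomorphic near $(\lambda_0,x_\infty,0,\dots,0)\in\CC\times\mathcal Y^{k+1}$. Such a function is a \emph{symbol of order $k$} if there are $C,\delta>0$ such that, for every $0<h\le\delta$, we have $|\Phi|\le Ch^k$ on the convex set
\[
P_k(h,\delta)=\big\{|z-\lambda_0|\le\delta,\ \|y_0-x_\infty\|\le\delta,\ \|y_j\|\le h^j\text{ for }1\le j\le k\big\}.
\]
For any holomorphic $\Phi$, symbol or not, define
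\[
\sfD\Phi(z,y_0,\dots,y_{k+1})=\sum_{j=0}^k\int_0^1\partial_{y_j}\Phi(z,y_0+t\eps y_1,\dots,y_k+t\eps y_{k+1})\,y_{j+1}\ud t,
\]
where $\eps$ is the first coordinate of $y_0$. The operator $\sfD$ is linear, and $\sfD\Phi=0$ when $y_1=\dots=y_{k+1}=0$.

By Lemma \ref{lem:interp}(a), $D^jx_n\to0$ for $1\le j<r$. So if $k<r$, then
\[
\Phi_n(z)=\Phi(z,x_n,Dx_n,\dots,D^kx_n)
\]
is defined for large $n$ and $z$ near $\lambda_0$. Since $D^jx_{n+1}=D^jx_n+\eps_nD^{j+1}x_n$, we have
\begin{equation}\label{eq:chain}
(\sfD\Phi)_n=D\Phi_n\qquad\text{if }k\le r-2.
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $\Phi$ be a symbol of order $k<r$. Then $\sfD\Phi$ is a symbol of order $k+1$, and for some $n_0$ and $\delta>0$,
\[
\sum_{n\ge n_0}\eps_n\sup_{|z-\lambda_0|\le\delta}|D^{r-k}\Phi_n(z)|<\infty.
\]
\end{lemma}
\begin{proof}
Cauchy's estimate on $P_k(2h,\delta)$ gives $\|\partial_{y_j}\Phi\|\lesssim h^{k-j}$ on $P_k(h,\delta/2)$ for $0\le j\le k$. Take a point of $P_{k+1}(h,\delta/4)$ with $h$ small. The arguments in the definition of $\sfD\Phi$ then lie in $P_k(2h,\delta/2)$, so $|\sfD\Phi|\lesssim h^{k+1}$.

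By this and \eqref{eq:chain}, it suffices to prove the second statement for $k=r-1$. Take $h_n$ from Lemma \ref{lem:interp}(a) applied to $(x_n)$. The mean value inequality on $P_{r-1}(h_n,\delta/2)$ gives
\[
|\Delta\Phi_n|\lesssim\sum_{j=0}^{r-1}h_n^{r-1-j}\eps_n\|D^{j+1}x_n\|\lesssim\eps_n\big(h_n^r+\|D^rx_n\|\big),
\]
and the right-hand side is summable.
\end{proof}

\section{Asymptotics of solutions}\label{sec:4}
A matrix $X$ acts on the slope $\zeta$ of the vector $(1,\zeta)^t$ by
\[
X\cdot\zeta=\frac{X_{21}+X_{22}\zeta}{X_{11}+X_{12}\zeta}.
\]
For $X\in\SL(2,\RR)$ this is an isometry of the upper half-plane $\CC_+$ with its hyperbolic metric $d$.

We call an open set $\Lambda\subset\RR$ \emph{admissible} if there is a continuous $\zeta_\infty:\Lambda\to\CC_+$ with the following property. Each point of $\Lambda$ has a compact neighborhood $I$ with continuous functions $\zeta_n:I\to\CC_+$, $n\ge n_0$, that converge uniformly to $\zeta_\infty$ and satisfy
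\begin{equation}\label{eq:adm}
\sum_{n\ge n_0}\sup_I|\zeta_{n+1}-X_n\cdot\zeta_n|<\infty.
\end{equation}
We then put $\bv=(\Im\zeta_\infty)^{-1/2}(1,\zeta_\infty)^t$.

\begin{proposition}\label{prop:adm}
For tempered parameters $\Lambda_-$ is admissible, and $\bv$ is an eigenvector of $R_\infty$.
\end{proposition}
\begin{proof}
On $\Lambda_-$ the matrix $R_\infty$ has a unique eigenvector $(1,\zeta_\infty)^t$ with $\zeta_\infty\in\CC_+$. Its eigenvalue $\varkappa$ is not real. By \eqref{eq:R}, we have $X_n(z)\cdot\zeta=\zeta+\eps_nF(z,x_n,\zeta)$, where
\begin{equation}\label{eq:F}
F(z,x,\zeta)=\frac{R_{21}+(R_{22}-R_{11})\zeta-R_{12}\zeta^2}{1+\eps(R_{11}+R_{12}\zeta)},\qquad R=R(x,z).
\end{equation}
Fix $\lambda_0\in\Lambda_-$. At $(z,x)=(\lambda_0,x_\infty)$ the numerator has the simple zero $\zeta_\infty(\lambda_0)$, where the denominator equals $1+\eps_\infty\varkappa\ne0$. By the implicit function theorem, the equation $F(z,x,\zeta)=\xi$ has a holomorphic solution $\zeta=\Xi(z,x,\xi)$ near $(\lambda_0,x_\infty,0)$, with $\Xi(\lambda,x_\infty,0)=\zeta_\infty(\lambda)$. Define
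\[
\zeta^{(-1)}=0,\qquad\zeta^{(k)}=\Xi\big(z,y_0,\sfD\zeta^{(k-1)}\big),\qquad\Phi^{(k)}=\zeta^{(k)}-\zeta^{(k-1)},\qquad0\le k<r.
\]
Both $\zeta^{(k)}$ and $\Phi^{(k)}$ are holomorphic functions of $(z,y_0,\dots,y_k)$, and $\Phi^{(0)}$ is a symbol of order $0$. Since $\Xi$ is locally Lipschitz, $|\Phi^{(k+1)}|\lesssim|\sfD\Phi^{(k)}|$. By Lemma \ref{lem:symbol} and induction, $\Phi^{(k)}$ is a symbol of order $k$.

Let $\zeta_n=\zeta^{(r-1)}_n$. Then $\zeta_n\to\zeta_\infty$ uniformly near $\lambda_0$. By \eqref{eq:chain}, $F(z,x_n,\zeta_n)=D\zeta_n^{(r-2)}$, and therefore
\[
\zeta_{n+1}-X_n\cdot\zeta_n=\eps_nD\Phi_n^{(r-1)}.
\]
Lemma \ref{lem:symbol} now gives \eqref{eq:adm}.
\end{proof}

\begin{theorem}\label{thm:psi}
Let $\Lambda\ne\emptyset$ be admissible. For $\lambda\in\Lambda$ there is a solution $\Psi(\cdot;\lambda)$ of $\tau u=\lambda u$, with initial data continuous in $\lambda$, such that $\Im(\overline\Psi p\Psi')=1$ and the vectors $\bPsi_n$ associated with it satisfy
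\begin{equation}\label{eq:psi}
\bPsi_n=\frac{\alpha_n}{\sqrt{\Im m_n}}\begin{pmatrix}1\\m_n\end{pmatrix},\qquad|\alpha_n|=1,\qquad m_n\to\zeta_\infty.
\end{equation}
Moreover,
\begin{equation}\label{eq:omega}
\Omega_L(\lambda):=\frac12\int_0^L|\Psi|^2w\ud t\asymp\rho_L,
\end{equation}
and $\tau$ is in the limit point case if and only if $\rho_L\to\infty$.
\end{theorem}
\begin{proof}
We have $d(T_{n+1}^{-1}\cdot\zeta_{n+1},T_n^{-1}\cdot\zeta_n)=d(\zeta_{n+1},X_n\cdot\zeta_n)$. By \eqref{eq:adm}, the functions $T_n^{-1}\cdot\zeta_n$ converge uniformly on $I$ to a continuous $m_0:I\to\CC_+$. Put $m_n=T_n\cdot m_0$. Then $d(m_n,\zeta_n)\to0$, so $m_n\to\zeta_\infty$. In particular $m_0=\lim T_n^{-1}\cdot\zeta_\infty$ does not depend on the choice of $I$ and $\zeta_n$.

Define $\Psi$ by $\bPsi_0=(\Im m_0)^{-1/2}(1,m_0)^t$. The form $\Im(\bar u_1u_2)$ on $\CC^2$ is invariant under $\SL(2,\RR)$. This gives both $\Im(\overline\Psi p\Psi')=1$ and \eqref{eq:psi}.

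The vector $\br_n$ is real and $m_n$ stays in a compact subset of $\CC_+$, so $|\br_n\bPsi_n|\asymp|\br_n|$. By \eqref{eq:y} and \eqref{eq:comp} we get $|\Psi|^2w\asymp\varpi$, which proves \eqref{eq:omega}. The last statement follows because $\Psi$ and $\overline\Psi$ span all solutions.
\end{proof}

We set $J_\eta(\lambda)=\eta_2\Psi(0;\lambda)-\eta_1p\Psi'(0;\lambda)$. Comparing initial data, we see that
\begin{equation}\label{eq:s}
\sfs_\eta=\Im\big(\overline{J_\eta}\,\Psi\big).
\end{equation}
In particular, the continuous function $J_\eta(\lambda)$ has no zeros on $\sS^1\times\Lambda$.

\section{The spectral density}\label{sec:5}
Let us recall some facts of Weyl theory in the limit point case. To a non-zero solution $u$ of $\tau u=zu$ we attach the number
\[
M[u]=\frac{\eta_1u(0)+\eta_2pu'(0)}{\eta_2u(0)-\eta_1pu'(0)}.
\]
For $z\in\CC_+$ and $u\in L^2(w)$ this is the Weyl function, and $\mu_\eta$ is the measure in its Herglotz representation. For $\zeta\in\CC_+\cup\RR\cup\{\infty\}$ let $M_n^\zeta(z)=M[u]$, where $\bu_n$ has slope $\zeta$. For $z\in\CC_+$ this number lies in the Weyl disc of $[0,n\omega]$. Hence $M_n^\zeta$ are Herglotz functions tending to the Weyl function, and their measures tend vaguely to $\mu_\eta$.

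\begin{theorem}\label{thm:density}
If $\Lambda$ is admissible and $\rho_L\to\infty$, then $\mu_\eta$ is absolutely continuous on $\Lambda$ with the density
\[
\mu_\eta'(\lambda)=\frac1{\pi|J_\eta(\lambda)|^2}.
\]
\end{theorem}
\begin{proof}
Let $\lambda_0\in\Lambda$, $\zeta=\zeta_\infty(\lambda_0)$ and $\delta>0$. The function $M_n^\zeta$ is meromorphic and maps $\RR$ into $\CC_+$. So its measure is $\pi^{-1}\Im M_n^\zeta(\lambda)\ud\lambda$.

By \eqref{eq:psi}, there is an open interval $I\ni\lambda_0$ such that, for large $n$ and all $\lambda\in I$,
\[
d\big(M_n^\zeta(\lambda),M[\Psi(\cdot;\lambda)]\big)=d\big(\zeta,m_n(\lambda)\big)\le\delta.
\]
We have $\Im M[\Psi]=|J_\eta|^{-2}$, and $\log\Im$ is $1$-Lipschitz with respect to $d$. Passing to the vague limit, we find that on $I$
\[
e^{-\delta}\frac{\ud\lambda}{\pi|J_\eta|^2}\le\ud\mu_\eta\le e^{\delta}\frac{\ud\lambda}{\pi|J_\eta|^2}.
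\]
Such intervals cover $\Lambda$, so these inequalities hold on $\Lambda$ for every $\delta>0$.
\end{proof}

\section{Christoffel--Darboux kernels and Tur\'an determinants}\label{sec:6}
The next lemma replaces the hypotheses on the weight made in \cite{ST}.

\begin{lemma}\label{lem:osc}
If the parameters are tempered and $\rho_L\to\infty$, then on $\Lambda_-$
\begin{equation}\label{eq:osc}
\int_0^L\Psi^2w\ud t=o(\rho_L).
\end{equation}
\end{lemma}
\begin{proof}
We work on a small compact interval $I\subset\Lambda_-$. By \eqref{eq:comp}, we may take $L=N\omega$ and discard finitely many periods. By \eqref{eq:dX} and \eqref{eq:R},
\begin{equation}\label{eq:G}
\Gamma_n=\eps_nG_n,\qquad G_n=E^{-1}\big(\Id+\eps_nR(x_n,\cdot)\big)^{-1}\partial_zR(x_n,\cdot).
\end{equation}
The entries of $G_n$ come from symbols of order $0$. By Lemma \ref{lem:symbol}, we may apply Lemma \ref{lem:interp}(b) to $(G_n)$ with the supremum norm over $I$. Together with \eqref{eq:comp}, it gives
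\begin{equation}\label{eq:varG}
\sum_{n<N}\sup_I\|\Delta G_n\|=o(\rho_L).
\end{equation}

Let $R_\infty\bv=\varkappa\bv$. By \eqref{eq:R} and \eqref{eq:psi}, the quotient $\alpha_{n+1}/\alpha_n$ is a real multiple of $1+\eps_n\varkappa_n$, where $\varkappa_n=R_{11}(x_n,\cdot)+R_{12}(x_n,\cdot)m_n\to\varkappa$. Hence
\[
\Delta(\alpha_n^2)=\Big(\frac{1+\eps_n\varkappa_n}{1+\eps_n\bar\varkappa_n}-1\Big)\alpha_n^2=\eps_n(\upsilon+o(1))\alpha_n^2,
\qquad\upsilon=\frac{\varkappa-\bar\varkappa}{1+\eps_\infty\bar\varkappa}\ne0.
\]
Using \eqref{eq:gram}, \eqref{eq:psi} and $\sum_{n<N}\eps_n\|G_n\|\asymp\rho_L\to\infty$, we obtain
\[
\int_0^L\Psi^2w\ud t=\sum_{n<N}\eps_n\alpha_n^2\,\bv^tG_n\bv+o(\rho_L)
=\frac1\upsilon\sum_{n<N}\Delta(\alpha_n^2)\,\bv^tG_n\bv+o(\rho_L).
\]
Summation by parts and \eqref{eq:varG} finish the proof.
\end{proof}

We pass from the diagonal to the sine kernel by variation of parameters, as in \cite{ALS}; see also \cite{ELS}.

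\begin{theorem}\label{thm:sine}
Suppose that $\Lambda$ is admissible, $\rho_L\to\infty$, and \eqref{eq:osc} holds on $\Lambda$. Then \eqref{eq:sine} holds locally uniformly for $\lambda\in\Lambda$, with any $\Theta_L$ such that $\Theta_L/\Omega_L\to1$.
\end{theorem}
\begin{proof}
By the uniformity in $\xi_1$ and $\xi_2$, it suffices to take $\Theta_L=\Omega_L$. The row $\bk=(\Re\Psi,\Im\Psi)$ consists of real solutions with Wronskian one. For $z=\lambda+\xi/\Omega_L$ write $\sfs_\eta(\cdot;z)=\bk\bc$ and $p\sfs_\eta'(\cdot;z)=p\bk'\bc$. Then $\bc=\bc(t;\xi)$ solves
\[
\bc'=\frac\xi{\Omega_L}E\bk^t\bk\,w\,\bc.
\]
By \eqref{eq:s}, the initial vector $\bc_0$ is real, does not depend on $\xi$, and has length $|J_\eta|$. By \eqref{eq:osc} and \eqref{eq:omega}, the matrix
\[
B(t)=\frac1{\Omega_L}\Big(\int_0^t\bk^t\bk\,w-\Omega_t\Id\Big)
\]
tends to $0$ as $L\to\infty$, uniformly in $t\in[0,L]$.

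Let $Y(t)=\exp(-\xi E\,\Omega_t/\Omega_L)$, so that $(Y\bc)'=\xi YEB'\bc$. By Gronwall's inequality, $\bc$ is bounded and has bounded total variation on $[0,L]$, uniformly in $L$. The same is true of $Y$. Integration by parts therefore gives $\bc(L;\xi)=e^{\xi E}\bc_0+o(1)$. By Green's formula,
\[
\frac{\xi_1-\bar\xi_2}{\Omega_L}K_L\Big(\lambda+\frac{\xi_1}{\Omega_L},\lambda+\frac{\xi_2}{\Omega_L};\eta\Big)
=\det\big(\bc(L;\xi_1),\bc(L;\bar\xi_2)\big)\longrightarrow|J_\eta|^2\sin(\xi_1-\bar\xi_2).
\]
The maximum principle in $\xi_1$ allows us to divide by $\xi_1-\bar\xi_2$. It remains to use Theorem \ref{thm:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The closed group $\GG_Q$ is proper, so it consists of the $N$th roots of unity for some $N$, and $\sin N\theta\ne0$. If $(y_n)$ is bounded, $|\xi|\ne1$ and $(y_{n+1}-\xi y_n)$ is summable, then $(y_n)$ is summable. One sees this by solving the recurrence forwards if $|\xi|<1$ and backwards if $|\xi|>1$. We may thus remove from $Q$ all zeros off the unit circle. What remains divides $(z^N-1)^r$ for some $r\ge1$, and hence $(S^N-1)^rf\in L^1$.

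So for the period $N\omega$ the parameters are in Case I, with the same $\phi$ and $\chi$, and they are tempered of order $r$. We have $\bv=(1,i)^t$. Proposition \ref{prop:adm} and Theorems \ref{thm:psi} and \ref{thm:density} give the limit point criterion and the statement on the density. By \eqref{eq:y} and \eqref{eq:psi}, $p|\Psi|^2=2\fh+o(1)$ as $t\to\infty$. Thus $\Theta_L/\Omega_L\to1$, and \eqref{eq:sine} follows from Lemma \ref{lem:osc} and Theorem \ref{thm:sine}.

We return to the period $\omega$ and take $u=\sfs_\eta$. By \eqref{eq:psi} and \eqref{eq:s}, $|\bu_n|\to|J_\eta|$ along the multiples of $N$. Since $X_n$ tends to the rotation $\fM$, this holds along all $n$. For $n\omega\le t\le(n+1)\omega$, formula \eqref{eq:y} gives
\[
\sqrt{p(t)p(t+\omega)}\,\scrD(t,\eta;\lambda)=\det\big(\by(t+\omega),\by(t)\big)=\det(\fM\bu_n,\bu_n)+o(1)=|\bu_n|^2\sin\theta+o(1).
\]
Finally, $p(t+\omega)/p(t)=\exp\int_t^{t+\omega}f^p\to1$, which proves \eqref{eq:turan}.
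\end{proof}

\begin{remark}\label{rem:ST}
Under the hypotheses of \cite[Theorem A]{ST}, the quotient $\Theta_L/\int_0^Lw/p$ tends to $\gamma^{-1}\int_0^\omega\fh\fw/\fp$, where $\gamma=\int_0^\omega\fw/\fp$. The monodromy matrix of the periodic problem at $z$ is conjugate to $\fM(z)=\fM U(\omega;(0,0,\fw/\fp),z)$. As in \eqref{eq:dX}, we get $\partial_z\tr\fM(0)=-2\sin\theta\int_0^\omega\fh\fw/\fp$. Hence \eqref{eq:sine} contains the formula for $\mu_\eta'$ given in \cite{ST}.
\end{remark}

\section{The critical cases}\label{sec:7}
\begin{proposition}\label{prop:ess}
For tempered parameters in Case IIa or IIb, no self-adjoint realization of $\tau$ has essential spectrum in $\{\fd<0\}$.
\end{proposition}
\begin{proof}
In the limit circle case the essential spectrum is empty, so assume the limit point case. Let $\fd(\lambda_0)<0$. After conjugating all $X_n$ by one matrix in $\SL(2,\RR)$, we have $R_\infty(\lambda_0)=\diag(k,-k)$ with $k>0$. By \eqref{eq:F}, there are an open interval $I\ni\lambda_0$ and $n_0$ such that $2k\eps_n\le1$ and
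\[
\big|X_n(\lambda)\cdot\zeta-(1-2k\eps_n)\zeta\big|\le k\eps_n,\qquad\zeta\in[-1,1],\ \lambda\in I,\ n\ge n_0.
\]
So these matrices map $[-1,1]$ into itself.

Consider $\tau$ on $[n_0\omega,n\omega]$ with the conditions that $\bu_{n_0}$ has slope $0$ and $\bu_n$ has slope $\infty$. They are real, separated and independent of $\lambda$. By the invariance of $[-1,1]$, this problem has no eigenvalue in $I$. As recalled in Section \ref{sec:5}, its spectral measure tends vaguely to that of the problem on $[n_0\omega,\infty)$, which therefore has no spectrum in $I$. Removing $[0,n_0\omega]$ does not change the essential spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The form of $\fd$ shows that $\{\fd\ge0\}=\cl(\Lambda_-)$, and that $\Lambda_-$ has at most two boundary points. So everything except the last sentence follows from Propositions \ref{prop:adm} and \ref{prop:ess}, Lemma \ref{lem:osc}, and Theorems \ref{thm:psi}, \ref{thm:density} and \ref{thm:sine}, with $\Theta_L=\Omega_L$.

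By \eqref{eq:G}, $\Gamma_n/\eps_n\to G_\infty=E^{-1}R_\infty'$, and $G_\infty\ge0$. The matrix $E^{-1}R_\infty$ is real symmetric and $\varkappa=\pm i\sqrt\fd$. Hence $E^{-1}(R_\infty-\varkappa)$ is Hermitian, and it annihilates $\bv$. Differentiating this relation in $\lambda$ and multiplying by $\bv^*$, we get
\[
\bv^*G_\infty\bv=|\varkappa'\,\bv^*E^{-1}\bv|=2|\varkappa'|=|\fd'|/\sqrt\fd.
\]
If $\fd$ is not constant, this is positive on $\Lambda_-$. By \eqref{eq:gram} and \eqref{eq:psi}, $\Omega_L$ is then asymptotically equal to the right-hand side of \eqref{eq:thetaII}. In particular $\rho_L\to\infty$.
\end{proof}

When $f^p$ and $f^q$ are integrable, the double zero of $\fd$ in Case IIa need not be excluded.

\begin{theorem}\label{thm:closed}
In Case IIa, let $f^p,f^q\in L^1(0,\infty)$. Suppose that $\eps_n\to0$, $\sum_n\eps_n=\infty$, and that $(\eps_n)$ and $(g_n^w)=(f_n^w/\eps_n)$ have bounded variation, with $g_\infty^w\ne0$. Put $G_\infty=\int_0^\omega\br^t\br\,\fp g_\infty^w$. Then $\tau$ is in the limit point case, $\mu_\eta$ has a continuous positive density on $\RR$, and \eqref{eq:sine} holds on $\RR$ with $\Theta_L=\sqrt{\det G_\infty}\sum_{n\omega\le L}\eps_n$.
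\end{theorem}
\begin{proof}
By \eqref{eq:U} and \eqref{eq:X},
\[
\varsigma X_n(\lambda)=\Id+\lambda\eps_n\widetilde R_n(\lambda)+O\big(\|f_n^p\|+\|f_n^q\|\big),\qquad
\widetilde R_n(\lambda)=\sum_{k\ge1}(\lambda\eps_n)^{k-1}U_k\big((0,0,g_n^w),1\big).
\]
On each compact interval, $(\widetilde R_n)$ has bounded variation in the supremum norm and tends to $EG_\infty$. The eigenvalues of the limit are $\pm i\sqrt{\det G_\infty}\ne0$. For large $n$ let $(1,\zeta_n)^t$ be the eigenvector of $\widetilde R_n$ with $\zeta_n\in\CC_+$. Then $(\zeta_n)$ has bounded variation and satisfies \eqref{eq:adm}. So $\RR$ is admissible, and $\bv$ is an eigenvector of $EG_\infty$.

It follows that $\bv^tG_\infty\bv=0$ and $\bv^*G_\infty\bv=2\sqrt{\det G_\infty}$. Since $\Gamma_n/\eps_n\to G_\infty$, formulas \eqref{eq:gram} and \eqref{eq:psi} give \eqref{eq:osc} and $\Theta_L/\Omega_L\to1$. Now apply Theorems \ref{thm:psi}, \ref{thm:density} and \ref{thm:sine}.
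\end{proof}

\section{Sharpness of the regularity conditions}\label{sec:8}
Here we prove Theorem \ref{thm:B}. Any sequence $f_n\to0$ with $f_n^w>0$, together with $p(0)=\fp(0)$, defines $\omega$-periodically modulated parameters. So it is enough to construct $(f_n)$.

For a bounded real sequence $v$, let $\mathcal J_vu_n=u_{n+1}+u_{n-1}+v_nu_n$ on $\ell^2(\ZZ)$. We use two known results.
\begin{itemize}
\item If $v_n=t\cos n\alpha$ with $t\ne0$ and $\alpha/\pi$ irrational, then $\sigma(\mathcal J_v)$ is a Cantor set \cite{AJ}.
\item If $x\in\RR\setminus\sigma(\mathcal J_v)$, then the sequence $\left(\begin{smallmatrix}x-v_n&-1\\1&0\end{smallmatrix}\right)$ is uniformly hyperbolic, and this property is stable \cite{Johnson,Zhang}. In particular, there is $c>0$ such that, for every sequence in $\SL(2,\RR)$ uniformly close enough to it, all products of $k$ consecutive terms have norm at least $ce^{ck}$.
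\end{itemize}
The idea of destroying absolutely continuous spectrum by small shifts into spectral gaps is due to Last \cite{Last}.

\begin{lemma}\label{lem:gap}
Let $Q$ be as in Theorem \ref{thm:B}(a). There are real sequences $v$ of arbitrarily small supremum norm such that $Q(S)v=0$ and $2\cos\theta\notin\sigma(\mathcal J_v)$. Here $Sv_n=v_{n+1}$.
\end{lemma}
\begin{proof}
Since $Q(1)=0$, we may add a small constant to $v$. It is thus enough to find small $v$ with $Q(S)v=0$ such that the resolvent set of $\mathcal J_v$ contains a real point close to $2\cos\theta$. If $Q$ has a zero $e^{i\alpha}$ that is not a root of unity, we take $v_n=t\cos n\alpha$ with small $t$.

Otherwise $\GG_Q$ consists of the $N$th roots of unity, and $e^{iN\theta}=\pm1$. The real $N$-periodic solutions of $Q(S)v=0$ separate the points of $\ZZ/N\ZZ$, because the zeros of $Q$ generate $\GG_Q$. So a generic such $v$ takes $N$ distinct values. Let $\mathcal J_{tv}$ act on the sequences with $u_{n+N}=e^{iN\theta}u_n$. Its eigenvalues are simple for large $t$. The discriminant of its characteristic polynomial is a polynomial in $t$, so they are also simple for all small $t\ne0$. One of them tends to $2\cos\theta$ as $t\to0$. By Floquet theory, a simple periodic or antiperiodic eigenvalue is a boundary point of the spectrum.
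\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) The vector $\be=E\br(0)^t$ spans both the kernel and the range of $\fN(0)$. As $\fM$ has no real eigenvector, $\nu=\br(0)\fM\be\ne0$. In the basis $(\fM\be,-\be)$, for $v\in\RR$,
\begin{equation}\label{eq:schr}
\fM\big(\Id+\nu^{-1}v\,\fN(0)\big)=\begin{pmatrix}2\cos\theta-v&-1\\1&0\end{pmatrix}.
\end{equation}
Let $k_\delta=(\nu\delta\fp)^{-1}\mathbf 1_{[0,\delta]}$; these functions are bounded in $L^1$. By \eqref{eq:U}, the matrix $\fM U(\omega;(\delta,vk_\delta,\delta),\lambda)$ tends to \eqref{eq:schr} as $\delta\to0$, locally uniformly in $v$ and $\lambda$.

For $m\ge1$ take $v^{(m)}$ from Lemma \ref{lem:gap} with norm at most $2^{-m}$. Starting from $n_1=0$, we set
\[
f_n=\big(\delta_m,\ v_n^{(m)}k_{\delta_m},\ \delta_m\big),\qquad n_m\le n<n_{m+1}.
\]
We choose $0<\delta_m\le2^{-m}$ so small that the products of the matrices $X_n(\lambda)$ grow exponentially along this block, uniformly for $|\lambda|\le m$. We then choose $n_{m+1}$ so large that $\delta_m(n_{m+1}-n_m)\ge1$ and
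\begin{equation}\label{eq:growth}
\delta_m\|T_n(\lambda)\|^2\ge m\qquad\text{for }n=n_{m+1}-1,\ |\lambda|\le m.
\end{equation}
Then $f_n\to0$, \eqref{eq:carleman} holds, and $p\to\infty$. In the $m$th block, $(Q(S)f)_n$ vanishes except for at most $\deg Q$ indices, where its norm is $O(2^{-m})$. So \eqref{eq:Q} holds.

Let $n=n_{m+1}-1$. The matrix $G=\int_0^\omega\br^t\br\,\fp$ is positive definite, and $\Gamma_n=\delta_m(G+o(1))$. By \eqref{eq:gram} and \eqref{eq:growth}, $\tau$ is in the limit point case.

We finish as in \cite{LS}. The two entries of $\sqrt{\fp/p}\,\br(\cdot-n\omega)$, restricted to $[n\omega,(n+1)\omega]$, have squared norms $O(\delta_m)$ in $L^2(w)$. By \eqref{eq:y}, their transforms are the entries of $\delta_m(G+o(1))\bu_n$, where $u=\sfs_\eta$. Parseval's identity gives $\delta_m\int_I|\bu_n|^2\ud\mu_\eta=O(1)$ for every compact interval $I$. Using this for the standard basis vectors $\eta=e_1,e_2$, we get
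\[
\delta_m\int_I\|T_n(\lambda)\|^2\min(\mu_{e_1}',\mu_{e_2}')\ud\lambda=O(1).
\]
By \eqref{eq:growth} the minimum vanishes almost everywhere. The absolutely continuous parts of all $\mu_\eta$ are mutually equivalent, so they all vanish.

(b) Let $u=\sfs_\eta(\cdot;0)$. The vector $\bu_n$ depends only on $f_0,\dots,f_{n-1}$, so we may define recursively
\[
f_n=h_n\big(\delta,\ -\operatorname{sign}\langle\fN(\cdot)\bu_n,\bu_n\rangle,\ 1\big),
\]
where $\delta>0$ is a small constant. For a unit vector $\be\in\RR^2$, the function $\langle\fN\be,\be\rangle$ is a product of two non-zero solutions of the periodic equation. Hence $\int_0^\omega\fp|\langle\fN\be,\be\rangle|\ge c>0$, with $c$ independent of $\be$. Since $\fM$ is a rotation, \eqref{eq:U} gives
\[
|\bu_{n+1}|^2\le\big(1-2ch_n+C\delta h_n+Ch_n^2\big)|\bu_n|^2\le(1-ch_n)|\bu_n|^2
\]
for small $\delta$ and large $n$. Telescoping yields $\sum_nh_n|\bu_n|^2<\infty$, so $u\in L^2(w)$ by \eqref{eq:gram}. The other properties hold because $(h_n)$ is non-increasing and not summable.
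\end{proof}

\section{Examples}\label{sec:9}
\begin{example}\label{ex:1}
Consider Case I with non-constant $\fh$, for instance with $\fp=1$ and non-constant $\fq$. Let $\vartheta(t)=\sin^2\log\log(t+e)$ and
\[
p=\fp\sqrt{1+t},\qquad q=\fq\sqrt{1+t},\qquad w=\fp\,(1+\vartheta\fh).
\]
Then $(S-1)f\in L^1$, and \eqref{eq:carleman} holds, as do both pointwise hypotheses of \cite{ST}. Writing $\langle\cdot\rangle$ for the mean over a period, we have
\[
\frac{\Theta_L}{\rho_L}=\frac{\langle\fh\rangle+\vartheta(L)\langle\fh^2\rangle}{1+\vartheta(L)\langle\fh\rangle}+o(1).
\]
This has no limit, because $\langle\fh^2\rangle>\langle\fh\rangle^2$. So the density is continuous and positive, although $K_L(\lambda,\lambda;\eta)/\rho_L$ converges for no $\lambda$.
\end{example}

\begin{example}\label{ex:2}
Let $0<\beta<1$, $\fp=1$, $p=\sqrt{1+t}$, $q=\fq p$ and $w=2+\sin((1+t)^\beta)$. Then $(S-1)^rf\in L^1$ whenever $r(1-\beta)>1/2$. So in Case I, Theorem \ref{thm:A} applies for every $\beta$, whereas $r=1$ requires $\beta<1/2$.
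\end{example}

\begin{example}\label{ex:3}
Take any critical periodic parameters. Let $\eps_n=(n+1)^{-1/4}$ and $f_n^p=f_n^w=\eps_n^4$. In Case IIa put $f_n^q=\eps_nk$, where $k$ is bounded and $\int_0^\omega k\fp\phi^2=0\ne\int_0^\omega k\fp\phi\chi$. In Case IIb put $f_n^q=\iota\eps_n^2$. Then $(S-1)f\in L^1$, $p\to\infty$ and \eqref{eq:carleman} holds. The parameters are tempered of order $1$, and $\fd$ is a negative constant by \eqref{eq:da} or \eqref{eq:db}. By Theorem \ref{thm:C}, the essential spectrum is empty.
\end{example}

We conclude with the potentials \eqref{eq:V}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $t(x)$ be the argument of $\fq$ in \eqref{eq:V}. The map $u\mapsto t'(x)^{-1/2}u(t(x))$ is a constant multiple of a unitary operator. It identifies the Schr\"odinger expression with $\tau$ for the parameters
\[
p=b^2,\qquad q=\fq-\frac{c_0}{(1+t)^2},\qquad w=\frac1{(1+t)^{2\kappa}}.
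\]
Here $(\kappa,c_0)=\big(\frac a{a+2},\frac{b^2-1}4\big)$ if $a<\infty$, and $(\kappa,c_0)=(1,\frac14)$ if $a=\infty$. Corresponding spectral measures differ by a constant factor.

(a) If $a\le2$, then $\kappa\le1/2$, and Theorem \ref{thm:closed} applies with $\eps_n=(1+n\omega)^{-2\kappa}$. If $a>2$, then $\sum_n\|f_n\|<\infty$. So $(T_n)$ is bounded, and all solutions lie in $L^2(w)$ by \eqref{eq:gram}.

(b) Let $\eps_n=(1+n\omega)^{-\kappa}$. Each component of $f_n(t)/\eps_n$ and of $f_n(t)/\eps_n^2$ is a constant multiple of
\[
(1+n\omega)^{-\beta}\Big(\frac{1+n\omega}{1+n\omega+t}\Big)^{\beta'}
\]
for some $\beta,\beta'\ge0$. This is a product of two monotone sequences with values in $[0,1]$. The sequence $(\mathsf c_n)$ is positive and non-increasing. So the parameters are tempered of order $1$, with $g_\infty=0$ and $\mathsf a_\infty=\int_0^\omega\phi^2$. We have $\mathsf b_\infty=\mathsf c_\infty=0$ if $\kappa<1$, while $\mathsf b_\infty=-\mathsf a_\infty/4$ and $\mathsf c_\infty=\omega$ if $\kappa=1$. By \eqref{eq:db}, $\fd(\lambda)=\iota\mathsf a_\infty(\lambda-\lambda_*)$, and Theorem \ref{thm:C} applies.

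(c) After a translation, the periodic operator is $-b^2\frac{d^2}{dt^2}+\cos t$, with $b>1$. Let $\lambda_0$ be its lowest periodic eigenvalue, and $\lambda_1\le\lambda_2$ its two lowest antiperiodic eigenvalues. The first band is $[\lambda_0,\lambda_1]$, and all other periodic and antiperiodic eigenvalues exceed $\lambda_2$. The constant test function shows that $\lambda_0<0$.

Next we check that $\lambda_2>0$. The antiperiodic quadratic form splits over the spans of $\sin((k+\frac12)t)$ and of $\cos((k+\frac12)t)$, $k\ge0$. On the sines with $k\ge1$ it is at least $(\frac94-1)\|u\|^2$. On the cosines write $u=u_0+u_1$, where $u_0$ is the component with $k=0$. There the form is at least
\[
\tfrac34\|u_0\|^2-\|u_0\|\|u_1\|+\tfrac54\|u_1\|^2,
\]
which is positive definite. Hence $\lambda_2>0$.

So an exponent is critical if and only if $\lambda_1=0$. The eigenvalue $\lambda_1$ is continuous and strictly increasing in $b$, and $\lambda_1\ge b^2/4-1$. For $b=1$, the test function $\sin(t/2)$ gives $\lambda_1\le-\frac14$. Therefore exactly one $b>1$ is critical. For this $b$ the eigenvalue $\lambda_1$ is simple, so we are in Case IIb. In the notation of Remark \ref{rem:ST},
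\[
\varsigma\tr\fM(z)=2-\iota z\int_0^\omega\phi^2+O(z^2).
\]
The band lies to the left of $0$, and so $\iota=-1$. Part (b) completes the proof.
\end{proof}

\end{document}
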